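# Every contact structure is defined by an energy-minimizing curl eigenform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghrist and Komendarczyk found overtwisted energy-minimizing curl eigenfields on products $S^1\times\Sigma$. We prove that every cooriented contact structure on every closed 3-manifold is defined by an energy-minimizing curl eigenform. The eigenform can be taken to have unit length and a simple eigenvalue, with an arbitrarily large gap to the other nonzero eigenvalues. For any curl eigenform, with or without zeros, we compute the supremum of each curl eigenvalue over all metrics for which the form has eigenvalue 1. We then show that a $C^1$-small rescaling turns any curl eigenform into the first eigenform of some metric. For every contact structure, this fails for $C^\infty$-small rescalings of some defining forms.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold and metrics are smooth. Contact structures are cooriented and positive; negative ones are covered by reversing the orientation. The nonzero eigenvalues of the curl operator $*_gd$ on 1-forms, listed with multiplicity, are (see [B2])
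$$\dots\le-\lambda_2^-(g)\le-\lambda_1^-(g)<0<\lambda_1^+(g)\le\lambda_2^+(g)\le\dots$$

A divergence-free field $X$ is an *energy minimizer* if $\|\varphi_*X\|_{L^2}\ge\|X\|_{L^2}$ for every volume-preserving diffeomorphism $\varphi$. As in [PS1], and as the helicity argument in [GK] requires, diffeomorphisms act on the vector field, or equivalently on its flux 2-form. By Arnold's helicity inequality, first curl eigenfields are energy minimizers [AK].

### Previous results

A nowhere-zero curl eigenform with positive eigenvalue is a contact form. Conversely, every contact form $\alpha$ has a *compatible* metric, meaning one with $|\alpha|=1$ and $*d\alpha=\alpha$ [CH, EG]. Etnyre and Ghrist [EG] asked whether energy minimization forces $\ker\alpha$ to be tight. The best results that I know of are the following.

* Ghrist and Komendarczyk [GK] answered no. For each closed orientable surface $\Sigma\ne S^2$, they found a product metric on $S^1\times\Sigma$ with an $S^1$-invariant overtwisted first eigenform.
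* Peralta-Salas and Slobodeanu [PS1] treated closed Sasakian 3-manifolds. The Reeb field of the deformed metric $ag+a(a-1)\alpha\otimes\alpha$ is a minimizer if and only if $a$ is at most a positive threshold. This holds if and only if its eigenvalue is the first positive one. These manifolds are Seifert fibred and the contact structures are tight.
* The same authors [PS2] found overtwisted eigenforms on the round $S^3$ and the flat $T^3$, at higher eigenvalues.
* Cardona and Kepplinger [CK] characterized the transversely vanishing 1-forms that are curl eigenforms for some metric. Their characterization does not concern the position of the eigenvalue in the spectrum.

The minimizers in [GK] and [PS1] are constructed using a Killing field.

### New results

The main theorem needs no symmetry and no hypothesis on the manifold or the contact structure.

**Theorem A.** *Let $\xi$ be any contact structure on $M$ and let $\Lambda>1$. There are a contact form $\alpha$ for $\xi$ and a compatible metric $g$ with the following properties.*

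1. *The eigenvalue $1$ is simple, and every other nonzero curl eigenvalue has modulus greater than $\Lambda$.*
2. *The Reeb field $R$ is an energy minimizer. More precisely, every exact divergence-free field $Y$ with the same helicity as $R$, and in particular every $Y=\varphi_*R$ with $\varphi$ volume-preserving, satisfies*
$$\|Y\|^2-\|R\|^2\ge(1-\Lambda^{-1})\operatorname{dist}_{L^2}(Y,\mathbb RR)^2.$$
3. *For every metric sufficiently $C^\infty$-close to $g$, the nonzero eigenvalue of least modulus is simple and has an eigenform defining a contact structure isotopic to $\xi$.*

In particular, all overtwisted structures on $S^3$ are defined by energy minimizers. By the Lutz–Martinet theorem [Ge], every homotopy class of nowhere-zero vector fields on every $M$ contains an overtwisted energy minimizer of unit length for some metric.

Theorem A follows from two results that also allow zeros. Call a smooth 1-form $\alpha\not\equiv0$ a *Beltrami form* if the set of metrics
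$$\mathcal M(\alpha)=\{g:\ *_gd\alpha=\alpha\}$$
is nonempty. Every curl eigenform with positive eigenvalue is a Beltrami form, by scaling the metric. For $g\in\mathcal M(\alpha)$, remove one copy of $1$ from the list of nonzero eigenvalues, and let $\gamma(\alpha,g)$ be the least modulus that remains. We call $\alpha$ *principal* for $g$ if $\gamma(\alpha,g)>1$.

Let $\mathcal E$ be the $L^2$-closure of the smooth exact 2-forms. *Helicity* is the symmetric bilinear form
$$H(d\beta,\eta)=\int_M\beta\wedge\eta$$
on $\mathcal E$. It does not depend on a metric. We write $H(\omega)=H(\omega,\omega)$. For a Beltrami form $\alpha$, put
$$\mathcal F_\alpha=\{\omega\in\mathcal E:\ \omega=f\,d\alpha\text{ a.e. for a measurable }f\},\qquad \|f\,d\alpha\|_\alpha^2=\int_M f^2\,\alpha\wedge d\alpha .$$
The functions $f$ that occur are measurable first integrals of $\ker d\alpha$. As we check in §2, $H$ is represented on the Hilbert space $\mathcal F_\alpha$ by a compact self-adjoint operator $K_\alpha$. Let $\kappa_k^\pm(\alpha)$ be the $k$-th largest positive eigenvalue of $\pm K_\alpha$, or $0$ if there are fewer than $k$. Let $\mathcal F_\alpha^0\subset\mathcal F_\alpha$ be the subspace where $\int f\,\alpha\wedge d\alpha=0$, and set
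$$\rho(\alpha)=\sup\{|H(\omega)|:\ \omega\in\mathcal F_\alpha^0,\ \|\omega\|_\alpha\le1\}.$$
These numbers involve no metric and are invariant under orientation-preserving diffeomorphisms.

**Theorem B (optimal spectrum).** *For every Beltrami form $\alpha$ and every $k\geq1$, with the convention $1/0=\infty$,*
$$\sup_{g\in\mathcal M(\alpha)}\lambda_k^\pm(g)=\frac1{\kappa_k^\pm(\alpha)},\qquad \sup_{g\in\mathcal M(\alpha)}\gamma(\alpha,g)=\frac1{\rho(\alpha)}.$$
*For any $g\in\mathcal M(\alpha)$, these suprema are the limits as $t\to\infty$ along the family*
$$g_t=a\,g-t\,a^2\,\alpha\otimes\alpha\in\mathcal M(\alpha),\qquad a=(1+t|\alpha|_g^2)^{-1},\quad t\ge0.\tag{1}$$
*In particular, $\alpha$ is principal for some metric if and only if $\rho(\alpha)<1$.*

For example, $\rho(\alpha)=0$ for every contact form with ergodic Reeb flow.

**Theorem C (density).** *For every Beltrami form $\alpha$ there are smooth positive functions $u_n\to1$ in $C^1$ such that each $u_n\alpha$ is a Beltrami form and $\rho(u_n\alpha)\to0$. For every contact structure $\xi$ and every $\delta>0$, the forms with $\rho<\delta$ are $C^1$-open and $C^1$-dense among the contact forms for $\xi$.*

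So being a first eigenform places no restriction on the kernel or the zero set of a curl eigenform. Rescaling is necessary in general, and $C^1$ cannot be replaced by $C^\infty$.

**Theorem D (obstruction).** *For every contact structure $\xi$, every $k\ge1$ and every $\delta>0$, there is a nonempty $C^\infty$-open set of contact forms $\alpha$ for $\xi$ such that $\lambda_k^+(g)<\delta$ and $\lambda_k^-(g)<\delta$ for all $g\in\mathcal M(\alpha)$.*

### Method and credits

The family (1) extends the deformation used in [PS1]. It penalizes the part of a field that is transverse to $\ker d\alpha$, and its limit is an instance of monotone convergence of quadratic forms (compare [Si]). Only first integrals survive in the limit.

To make these first integrals weakly close to constants, we perturb the flow in the spirit of Oxtoby and Ulam [OU]. We approximate measure-preserving maps by permutations, following Halmos [Ha], and realize permutations by flows that swap adjacent cells, following Shnirelman [Sh]. The grid routing bound of Alon, Chung and Graham [ACG] keeps the perturbation $C^1$-small.

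The standard contact geometry that we use (Darboux charts, Gray stability, Legendrian neighbourhoods) is in [Ge].

## 2. Preliminaries

### Helicity

For a metric $g$, write $\langle\omega,\eta\rangle_g=\int\omega\wedge*_g\eta$ on $\mathcal E$. Define $K_g\omega=*_g\beta$, where $\beta$ is the coexact primitive of $\omega$. Then
$$H(\omega,\eta)=\langle K_g\omega,\eta\rangle_g .$$
By Hodge theory and Rellich's theorem, $K_g$ is compact and self-adjoint. Its eigenvalues are the reciprocals of the nonzero curl eigenvalues. Compactness gives
$$\omega_n\rightharpoonup\omega,\quad \eta_n\rightharpoonup\eta\quad\Longrightarrow\quad H(\omega_n,\eta_n)\to H(\omega,\eta),\tag{2}$$
where $\rightharpoonup$ denotes weak $L^2$ convergence.

### Zeros

Let $\alpha$ be a Beltrami form, let $g\in\mathcal M(\alpha)$, and put $U=\{\alpha\ne0\}$. On $U$, the form $\alpha$ is contact.

Bär [B1] proved that the zero set of an eigensection of a generalized Dirac operator on a connected $n$-manifold has Hausdorff dimension at most $n-2$. This applies to $\alpha+d\alpha$, which is an eigensection of $d+d^*$. Hence **$U$ is connected and has full measure**. For contact forms, $U=M$ and this citation is not needed.

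Let $X$ be the vector field dual to $\alpha$. Then $i_X\mathrm{vol}_g=d\alpha$. The flow of $X$ preserves $\mathrm{vol}_g$ and $U$, and $X$ spans $\ker d\alpha$ on $U$.

### The space $\mathcal F_\alpha$

Since $U$ has full measure,
$$\mathcal F_\alpha=\{\omega\in\mathcal E:\ i_X\omega=0\},$$
which is a closed subspace of $\mathcal E$. For $f\,d\alpha\in\mathcal F_\alpha$ and $\eta\in\mathcal E$,
$$\langle f\,d\alpha,\eta\rangle_g=\int_M f\,\alpha\wedge\eta.\tag{3}$$
Thus $\|\cdot\|_g=\|\cdot\|_\alpha$ on $\mathcal F_\alpha$. Moreover, the orthogonal complement $\mathcal N_\alpha$ of $\mathcal F_\alpha$ in $\mathcal E$ is *the same for all $g\in\mathcal M(\alpha)$*. The operator $K_\alpha$ is the compression of $K_g$ to $\mathcal F_\alpha$, so it is compact and self-adjoint.

We also have $K_gd\alpha=d\alpha$. The complement $(d\alpha)^\perp=\mathcal F^0_\alpha\oplus\mathcal N_\alpha$ is therefore $K_g$-invariant, and
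$$\gamma(\alpha,g)^{-1}=\sup\{|H(\omega)|:\ \omega\in\mathcal F_\alpha^0\oplus\mathcal N_\alpha,\ \|\omega\|_g\le1\}.\tag{4}$$

If $f\,d\alpha\in\mathcal F_\alpha$, then $f\in L^2_{\rm loc}(U)$. Closedness of $f\,d\alpha$ says that $Xf=0$ on $U$ in the sense of distributions. Hence $f$ is invariant almost everywhere under each time map of the flow. By Fubini's theorem, $f$ is essentially constant along almost every orbit.

### Perturbations

**Lemma 1.** *Suppose that a smooth 1-form $\alpha'$ is a positive contact form on $U$ and equals $\alpha$ outside a compact subset of $U$. Then $\alpha'$ is a Beltrami form.*

*Proof.* The Hodge star identifies metrics with the bundle maps $S:\Lambda^2T^*M\to T^*M$ for which $\omega\wedge S\eta$ is symmetric and positive definite. Indeed, in oriented coordinates the matrices satisfy $S=g/\sqrt{\det g}$, with inverse relation $g=S/\det S$.

The condition $S\,d\alpha'=\alpha'$ is convex. It holds for $*_g$ outside the compact set, and on $U$ for the star of a metric compatible with $\alpha'$. Patch these two stars with a partition of unity. ∎

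**Lemma 2.** *Let smooth forms $\alpha_n$ converge to $\alpha$ in $C^1$, with $\alpha_n=\alpha$ outside a fixed compact subset of $U$. Then $\alpha_n$ is a Beltrami form for large $n$. Every sequence $\omega_n\in\mathcal F^0_{\alpha_n}$ with $\|\omega_n\|_{\alpha_n}\le1$ has a subsequence converging weakly to some $\omega\in\mathcal F_\alpha^0$ with $\|\omega\|_\alpha\le1$. Consequently $\limsup\rho(\alpha_n)\le\rho(\alpha)$.*

*Proof.* The first claim follows from Lemma 1. The ratio of $|d\alpha_n|_g^2\,\mathrm{vol}_g$ to $\alpha_n\wedge d\alpha_n$ tends to $1$ uniformly on $U$. Hence $\limsup\|\omega_n\|_g\le1$, and a subsequence converges weakly to some $\omega\in\mathcal E$ with $\|\omega\|_g\le1$.

Define $X_n$ by $i_{X_n}\mathrm{vol}_g=d\alpha_n$. Then $X_n\to X$ uniformly. The identities $i_{X_n}\omega_n=0$ and $\int\alpha_n\wedge\omega_n=0$ pass to the limit, so $\omega\in\mathcal F^0_\alpha$. The last claim follows from (2). ∎

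## 3. Proof of Theorem B

Fix $g\in\mathcal M(\alpha)$. The tensor $g_t$ in (1) is smooth and equals $g$ at the zeros of $\alpha$. At any other point, choose an oriented $g$-orthonormal coframe with $\alpha=|\alpha|e^1$. Then
$$g_t=a^2(e^1)^2+a\big((e^2)^2+(e^3)^2\big).$$
So $g_t$ is a metric, with Hodge star
$$*_t(e^2\wedge e^3)=e^1,\qquad *_t(e^3\wedge e^1)=a^{-1}e^2,\qquad *_t(e^1\wedge e^2)=a^{-1}e^3.$$
Since $d\alpha=|\alpha|\,e^2\wedge e^3$, we have $g_t\in\mathcal M(\alpha)$. Writing $\|\cdot\|_t=\|\cdot\|_{g_t}$, we also obtain
$$\|\omega\|_t^2=\|\omega\|_g^2+t\,\|i_X\omega\|_g^2.\tag{5}$$

Define
$$\varepsilon(t)=\sup\{|H(\nu,\eta)|:\ \nu\in\mathcal N_\alpha,\ \eta\in\mathcal E,\ \|\nu\|_t\le1,\ \|\eta\|_t\le1\}.$$

**Claim.** $\varepsilon(t)\to0$ as $t\to\infty$.

Take $t_n\to\infty$ and pairs $\nu_n,\eta_n$ admissible for $t_n$. By (5), after passing to a subsequence, $\nu_n\rightharpoonup\nu\in\mathcal N_\alpha$ and $\eta_n\rightharpoonup\eta$. Also $\|i_X\nu_n\|_g^2\le1/t_n$, so $i_X\nu=0$. Thus $\nu\in\mathcal F_\alpha\cap\mathcal N_\alpha=0$, and (2) gives $H(\nu_n,\eta_n)\to0$. This proves the claim.

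Let $P$ be the projection onto $\mathcal F_\alpha$ along $\mathcal N_\alpha$. It is orthogonal for every $g_t$. Hence, for all $\omega\in\mathcal E$,
$$|H(\omega)-H(P\omega)|=|H(\omega-P\omega,\ \omega+P\omega)|\le2\varepsilon(t)\|\omega\|_t^2.$$
So $K_{g_t}$ differs from $K_\alpha\oplus0$ by at most $2\varepsilon(t)$ in the operator norm of $g_t$. The max–min principle and (4) now give
$$\kappa_k^\pm(\alpha)\le\frac1{\lambda_k^\pm(g_t)}\le\kappa_k^\pm(\alpha)+2\varepsilon(t),\qquad \rho(\alpha)\le\frac1{\gamma(\alpha,g_t)}\le\rho(\alpha)+2\varepsilon(t).$$
The left inequalities come from restricting the test forms to $\mathcal F_\alpha$. Taking $t=0$, they hold for every $g\in\mathcal M(\alpha)$. Letting $t\to\infty$ in the right inequalities finishes the proof. ∎

## 4. Rearranging a square with bounded Hamiltonians

An *automorphism* of a finite disjoint union of squares is an invertible area-preserving measurable map, modulo null sets. If automorphisms $\psi_n$ converge to $\sigma$ in measure, then the unitary operators $F\mapsto F\circ\psi_n$ converge strongly on $L^2$ to $F\mapsto F\circ\sigma$. To see this, check it on continuous $F$ and use density. Strong convergence of unitaries is preserved by products.

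We regard a function $G(x,y,z)$ as a Hamiltonian with time variable $z$ and vector field
$$V_G=G_y\,\partial_x-G_x\,\partial_y.$$
Its $C^1$ norm includes the derivative in $z$.

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Every automorphism $\sigma$ of $[0,1]^2$ is a limit in measure of time-one maps of Hamiltonians $G\in C_c^\infty((0,1)^3)$ with $\|G\|_{C^1}\le C_0$.*

*Proof.* **Step 1: swapping two cells.** Let $\Omega=[-1,1]\times[-\frac12,\frac12]$. For an even integer $q\geq 2$, consider the norm
$$|(x,y)|_q=(x^q+(2y)^q)^{1/q}.$$
Its unit ball lies in $\Omega$, and the area $c_q$ of this ball tends to $2$ as $q\to\infty$. Put $I(p)=c_q|p|_q^2$.

The set $\{I\le s\}$ has area $s$. Hence every orbit of the Hamiltonian flow of $I$ on $\mathbb R^2\setminus\{0\}$ has minimal period $1$. The involution $p\mapsto-p$ commutes with this flow, preserves each orbit, and has no fixed point on it. It is therefore the time-$\frac12$ map. The norm $|\cdot|_q$ is 2-Lipschitz, so $|\nabla I|\le8$ on its unit ball.

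For small $\delta>0$, choose a smooth function $\chi$ such that

* $\chi$ is constant near $0$ and vanishes on $[c_q-\delta,\infty)$;
* $0\le\chi'\le\frac12$ everywhere, and $\chi'=\frac12$ on $[\delta,c_q-2\delta]$.

Then $h=\chi\circ I$ is smooth and supported in the interior of $\Omega$, with $|h|\le1$ and $|\nabla h|\le4$. Its time-one map equals $p\mapsto-p$ outside a set whose area is as small as we wish, for $q$ large and $\delta$ small. So it exchanges the two unit squares of $\Omega$ up to an arbitrarily small set, and the bounds on $h$ do not depend on the accuracy.

**Step 2: permuting cells.** Divide $[0,1]^2$ into $N^2$ equal square cells. A *round* is a collection, possibly empty, of disjoint swaps of cells sharing an edge. By [ACG], every permutation $\pi$ of the cells is a product of $3N$ rounds. (By Hall's marriage theorem, $\pi$ factors into a permutation within rows, one within columns, and another within rows. Odd–even transposition sorting performs each in $N$ rounds.)

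Fix $b\in C_c^\infty(0,1)$ with $\int b=1$. We perform round $j$ during the time interval $[\frac{j-1}{3N},\frac j{3N}]$. On each pair of cells to be swapped, use the Hamiltonian
$$3N\,b(3Nz-j+1)\;N^{-2}\,h\big(N\,O(p-p_0)\big).$$
Here $p_0$ is the centre of the pair, and $O$ is the identity or a quarter turn.

This function has size at most a constant times $1/N$. Its first derivatives in $x$, $y$ and $z$ are bounded by an absolute constant. The functions for different swaps have disjoint supports in $(0,1)^3$, so their sum $G$ satisfies $\|G\|_{C^1}\le C_0$.

Choose the accuracy in Step 1 after $N$ has been fixed. Then the time-one map of $G$ sends each cell $c$ into $\pi(c)$, apart from a set of arbitrarily small total area.

**Step 3: approximation.** Fix a grid of squares $Q_1,\dots,Q_{m^2}$ of side $1/m$. When $N$ is a large multiple of $m$, the partition $\{\sigma^{-1}Q_i\}$ is approximated arbitrarily well in measure by a partition $\{E_i\}$ into unions of cells of side $1/N$. Each $\sigma^{-1}Q_i$ has area $m^{-2}$. So, after reassigning a small fraction of the cells, we may assume that each $E_i$ contains exactly $(N/m)^2$ cells.

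Choose a permutation $\pi$ with $\pi(E_i)=Q_i$ for all $i$, and apply Step 2. The resulting map is within $\sqrt2/m$ of $\sigma$ outside an arbitrarily small set. Now let $m\to\infty$. ∎

The rescaling $G\mapsto s^2\tau^{-1}G(x/s,y/s,z/\tau)$ gives the same statement for a square of side $s\le1$ and a time interval of length $\tau\le1$, with the bound
$$\|G\|_{C^1}\le C_0\,s/\tau^2.\tag{6}$$

**Lemma 4.** *Let $T$ be an automorphism of a finite disjoint union $D$ of squares, and let $Q\subset D$ be a square. There is an automorphism $\sigma$, equal to the identity outside $Q$, such that every $T\sigma$-invariant function is $T$-invariant and almost everywhere constant on $Q$.*

*Proof.* By Poincaré recurrence, the first return map $T_Q$ of $T$ to $Q$ is an automorphism of $Q$. Choose an ergodic automorphism $S$ of $Q$, such as the baker's map, and put $\sigma=T_Q^{-1}S$ on $Q$.

The first return map of $T\sigma$ to $Q$ is $T_Q\sigma=S$. So a $T\sigma$-invariant function $F$ is constant on $Q$. Then $F\circ\sigma=F=F\circ T\circ\sigma$, which gives $F=F\circ T$. ∎

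## 5. Proof of Theorem C

Fix $\alpha,g,X,U$ as in §2, and a compact connected set $L\subset U$ with nonempty interior. If $\alpha$ is a contact form, take $L=M$.

### Step 1: a cross-section

We construct finitely many disjoint boxes $D_i\times[0,3\tau]\subset U$ with the following properties.

* Each $D_i$ is a closed square of side at most $1$, and $0<\tau\le1$.
* In the coordinates near each box, $\alpha=dz+x\,dy$.
* Let $W_i$ be the open set swept out by the $X$-orbits through the interior of $D_i\times\{0\}$. Then $W=\bigcup W_i$ is connected and contains $L$.

Cover $L$ by finitely many compact product boxes $B\times J$ inside Darboux charts of $U$. In such a chart the orbits of $X$ are vertical. We treat these boxes one at a time.

Suppose that finitely many disjoint closed squares transverse to $X$ have already been chosen. Their union is compact and meets each segment $\{p\}\times J$ in a finite set. So every $p\in B$ is the centre of a small closed square $D_p$ such that $D_p\times J_p$ misses that union, for some open interval $J_p\subset J$. The interiors of finitely many $D_p$ cover $B$. Add these squares to the collection, placing them at pairwise distinct heights in their intervals $J_p$.

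At the end the sets $W_i$ cover $L$. Discard the squares whose $W_i$ misses $L$. Since $L$ and each $W_i$ are connected, $W$ is connected. Translate $z$ in each chart so that the square lies at height $0$, and take $\tau$ small.

Let $D=\bigsqcup D_i$, identified with the union of the bottom faces. Since $X$ preserves volume, almost every orbit through $D$ returns to $D$ in both time directions. The first return map $T$ preserves $d\alpha|_D=dx\wedge dy$, so it is an automorphism of $D$. The boxes stay fixed in Steps 2–5.

### Step 2: an ergodic measurable perturbation

For $m\ge2$, consider two families of squares. The first is obtained by dividing each $D_i$ into $m^2$ equal squares. The second consists of the squares of the same size centred at the interior vertices of these grids. Within each family the interiors are disjoint. Because the two families overlap, a function that is constant on every square of both is constant on each $D_i$.

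Apply Lemma 4 successively to the squares of the first family and then to those of the second, each time replacing the current map by the perturbed one. We obtain
$$T_m=T\sigma_m'\sigma_m'',$$
where $\sigma'_m$ preserves each square of the first family, while $\sigma_m''$ preserves each square of the second and is the identity elsewhere. Every $T_m$-invariant function is $T$-invariant and equals a constant $c_i$ on each $D_i$.

If $W_i\cap W_j\ne\emptyset$, the flow carries an open subset of $D_i$ into $D_j$. Some power of $T$ then maps a subset of $D_i$ of positive area into $D_j$, so $c_i=c_j$. Since $W$ is connected, all the $c_i$ agree. Thus $T_m$ is ergodic.

### Step 3: smoothing

Fix a dense sequence $v_1,v_2,\dots$ in the space of mean-zero functions in $L^2(D)$. By the mean ergodic theorem, there is $n=n(m)$ such that
$$\Big\|\frac1n\sum_{l=0}^{n-1}v_j\circ T_m^l\Big\|_{L^2(D)}<\frac1m\qquad(j\le m).\tag{7}$$

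Use Lemma 3 on each small square to approximate $\sigma_m''$ during the time interval $[\tau,2\tau]$, and $\sigma'_m$ during $[2\tau,3\tau]$. This gives a smooth function $G_m$, supported in the interior of $D\times[\tau,3\tau]$. Let $\psi_m$ be its Hamiltonian map from time $\tau$ to time $3\tau$. By (6), whatever the accuracy of the approximation,
$$\|G_m\|_{C^1}\le\frac{C_0}{m\tau^2}.\tag{8}$$
By strong convergence of the composition operators, we can choose the accuracy so that the finitely many strict inequalities (7) still hold with $T\psi_m$ in place of $T_m$.

Let $\Pi_m$ be the orthogonal projection of $L^2(D)$ onto the $T\psi_m$-invariant functions. A function and its ergodic averages have the same projection. Hence
$$\|\Pi_mv_j\|<1/m\qquad(j\le m).\tag{9}$$

### Step 4: the perturbed forms

Put $\alpha_m=\alpha+G_m\,dz$ in the boxes, and $\alpha_m=\alpha$ elsewhere. By (8), $\alpha_m\to\alpha$ in $C^1$, so Lemma 2 applies.

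In the boxes, the kernel of $d\alpha_m=dx\wedge dy+dG_m\wedge dz$ is spanned by $\partial_z+V_{G_m}$. The first return map of $\ker d\alpha_m$ to $D$ is therefore $T\psi_m$.

Next, $\alpha_m$ is diffeomorphic to a small rescaling of $\alpha$. In the boxes, define
$$\Phi_m(x,y,z)=\Big(\frac{x}{1+G_m(x,y,z)},\,y,\,z\Big),$$
and extend $\Phi_m$ by the identity. For large $m$, its first component is strictly increasing in $x$, and it is the identity near the boundary of each box. So $\Phi_m$ is a diffeomorphism, and $\Phi_m\to\mathrm{id}$ in $C^1$. We have
$$\alpha_m=(1+G_m)\,\Phi_m^*\alpha=\Phi_m^*(u_m\alpha),\qquad u_m=(1+G_m)\circ\Phi_m^{-1}.$$
Thus $u_m\to1$ in $C^1$. For large $m$, the form $u_m\alpha$ is a Beltrami form with $\rho(u_m\alpha)=\rho(\alpha_m)$.

### Step 5: limits of first integrals

Define
$$r(L)=\sup\{|H(\omega)|:\ \omega=f\,d\alpha\in\mathcal F_\alpha^0,\ \|\omega\|_\alpha\le1,\ f\text{ a.e. constant on }L\}.$$
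We claim that
$$\limsup_{m\to\infty}\rho(\alpha_m)\le r(L).\tag{10}$$

Pass to a subsequence realizing the upper limit. Choose $\omega_m=f_m\,d\alpha_m\in\mathcal F_{\alpha_m}^0$ with $\|\omega_m\|_{\alpha_m}\le1$ and $|H(\omega_m)|\ge\rho(\alpha_m)-1/m$. By Lemma 2, we may assume that
$$\omega_m\rightharpoonup\omega=f\,d\alpha\in\mathcal F_\alpha^0,\qquad\|\omega\|_\alpha\le1.$$

On the slab $D\times[0,\tau]$ we have $\alpha_m=\alpha$. The function $f_m$ is essentially constant along almost every orbit of $\ker d\alpha_m$. So on the slab $f_m=F_m(x,y)$, where
$$F_m\circ T\psi_m=F_m,\qquad \tau\|F_m\|^2_{L^2(D)}\le1 .$$
Likewise $f=F(x,y)$ on the slab, and $F_m\rightharpoonup F$ in $L^2(D)$. By (9), for every $j$,
$$\langle F,v_j\rangle=\lim_m\langle F_m,v_j\rangle=\lim_m\langle F_m,\Pi_mv_j\rangle=0.$$
Hence $F$ is constant on $D$. Since $f$ is a first integral of $X$, it is almost everywhere constant on $W\supset L$. By (2), $|H(\omega_m)|\to|H(\omega)|\le r(L)$. This proves (10).

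### Step 6: conclusion

If $\alpha$ is contact, then $L=M$. A constant function of mean zero vanishes, so $r(M)=0$ and $\rho(u_m\alpha)\to0$.

In general, take an increasing sequence of compact connected sets $L_j$ whose interiors exhaust the connected open set $U$. Let $\omega_j$ be admissible in the definition of $r(L_j)$. Any weak limit point $f\,d\alpha$ of this bounded sequence lies in $\mathcal F^0_\alpha$ and has $f$ constant on every $L_j$. So $f$ is constant on $U$, and hence zero. By (2), $r(L_j)\to0$.

For each $j$, Steps 1–5 provide a positive function $u$ such that $u\alpha$ is a Beltrami form, $\|u-1\|_{C^1}<1/j$ and $\rho(u\alpha)<r(L_j)+1/j$. This proves the first assertion of Theorem C, and with it density. Openness among contact forms follows from Lemma 2 with $U=M$. ∎

## 6. Proof of Theorem A

By Theorem C, $\xi$ has a contact form $\alpha_0$ with $\rho(\alpha_0)<1/\Lambda$. Choose a metric compatible with $\alpha_0$ and deform it by (1). By Theorem B, $\gamma(\alpha_0,g_t)>\Lambda$ for large $t$. The length $|\alpha_0|_{g_t}=1+t$ is constant. So $g=g_t$ is compatible with $\alpha=\alpha_0/(1+t)$, and part 1 holds.

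For part 2, write $\omega=i_Y\mathrm{vol}_g=c\,d\alpha+\eta$ with $\eta\perp d\alpha$. The hypothesis says that $H(\omega)=H(d\alpha)=\|R\|^2$. Using $K_gd\alpha=d\alpha$ and (4), we get
$$\|Y\|^2-\|R\|^2=\|\omega\|_g^2-H(\omega)=\|\eta\|_g^2-H(\eta)\ge(1-\Lambda^{-1})\|\eta\|_g^2.$$
Here $\|\eta\|_g=\operatorname{dist}_{L^2}(Y,\mathbb RR)$. If $Y=\varphi_*R$ with $\varphi$ preserving $\mathrm{vol}_g$, then $\omega=\varphi_*d\alpha$, which is exact and has the same helicity as $d\alpha$.

For part 3, let $g_n\to g$ in $C^\infty$. The ratios $\|\omega\|_{g_n}/\|\omega\|_g$ tend to $1$ uniformly in $\omega\ne0$, and $H$ is fixed. By max–min, $\lambda_k^\pm(g_n)\to\lambda_k^\pm(g)$. So for large $n$ the nonzero eigenvalue of least modulus is $\lambda_1^+(g_n)$, and it is simple.

Its normalized eigenforms are eigenforms of the Hodge Laplacians of $g_n$ with bounded eigenvalues. By elliptic estimates they are bounded in every Sobolev space. Each limit point is a normalized curl eigenform of $g$ with eigenvalue $1$. With suitable signs, they therefore converge smoothly to $\alpha/\|\alpha\|$. For large $n$, the line segment to this limit consists of contact forms, and Gray stability gives the isotopy. ∎

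## 7. Proof of Theorem D

Fix $A>1/\delta$. By Theorem B and max–min, it suffices to find two $k$-dimensional subspaces of $\mathcal F_\alpha$, with $H(\omega)/\|\omega\|_\alpha^2>1/\delta$ on one and $H(\omega)/\|\omega\|_\alpha^2<-1/\delta$ on the other.

**One form.** Choose $2k$ disjoint Darboux balls. In $k$ of them, place a Legendrian right-handed trefoil with Thurston–Bennequin number $\mathrm{tb}=1$. In the others, place a Legendrian unknot with $\mathrm{tb}=-1$.

Inside its ball, each knot has a neighbourhood
$$(\theta,p,z)\in\mathbb R/\mathbb Z\times(-\epsilon,\epsilon)^2,\qquad\xi=\ker(dz-p\,d\theta).$$
The circles with $(p,z)$ constant are parallel copies of the knot in the contact framing. Any two of them have linking number $\mathrm{tb}$. On $\{p<0\}$, put $q=-1/p$. There $\xi=\ker(d\theta+q\,dz)$, and $(q,z)$ ranges over a half-strip of infinite area.

Choose a filled ellipse $\Delta$ of area $A$ in this half-strip, and put $V=\mathbb R/\mathbb Z\times\Delta$. Choose a contact form $\alpha$ for $\xi$ that equals $d\theta+q\,dz$ near each of the $2k$ solid tori $V$.

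Each $V$ is invariant under the Reeb flow, so $\omega_V=\mathbf 1_V\,d\alpha$ is closed as a distribution. After mollification, it has a primitive with compact support in its ball. It follows that $\omega_V\in\mathcal F_\alpha$, and that different $\omega_V$ are orthogonal for $H$ as well as for the inner product. Also $\|\omega_V\|_\alpha^2=A$.

Let $\zeta,\zeta'$ be smooth compactly supported 2-forms on the half-strip, pulled back to $M$. Then
$$H(\zeta,\zeta')=\mathrm{tb}\cdot\int\zeta\cdot\int\zeta' .$$
Indeed, a form of integral zero has a compactly supported primitive on the half-strip, whose wedge product with any pulled-back 2-form vanishes. So $H(\zeta,\zeta')$ depends only on the two integrals. For bump forms of integral one with disjoint supports, it is the linking number of two of the circles.

By $L^2$-continuity, $H(\omega_V)=\mathrm{tb}\cdot A^2$. The ratio $H/\|\cdot\|_\alpha^2$ therefore equals $A$ on the span of the $k$ trefoil forms, and $-A$ on the span of the $k$ unknot forms.

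**An open set of forms.** The required strict inequalities survive if the contact form changes slightly in $C^1$ and each $V$ is replaced by an invariant solid torus with $C^1$-close boundary. This is because the forms $\omega_V$ then change slightly in $L^2$.

Let $I$ be the positive definite quadratic function centred at the centre of $\Delta$ with $\Delta=\{I\le A\}$. Near each $V$, replace $\alpha$ by
$$\alpha'=(1+cI^2)\,d\theta+q\,dz,$$
cutting off the change further out. Choose $c>0$ small, with $2cA$ Diophantine. Each $V$ is still invariant. Near $\Delta$, the return map to $\{\theta=0\}$ rotates the ellipse $\{I=s\}$ by $2cs$ turns, up to sign. It is thus an integrable twist map near $\partial\Delta$.

Moser's twist theorem [Mo] says that a Diophantine invariant circle of a smooth integrable twist map persists, as a $C^1$-close invariant curve, under $C^\infty$-small perturbations with the intersection property. This property requires each essential simple closed curve in the annulus to meet its image. The return map of a contact form $\alpha''$ near $\alpha'$ has it, because that map is defined on a disc containing $\Delta$ and preserves the area form induced by $d\alpha''$.

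So every $\alpha''$ sufficiently $C^\infty$-close to $\alpha'$ has invariant solid tori close to the $V$, and satisfies the required inequalities. Finally, $\alpha'$ is close to $\alpha$, so Gray stability gives an isotopy taking $\ker\alpha'$ to $\xi$. Transport this neighbourhood of $\alpha'$ by the isotopy and intersect it with the set of contact forms for $\xi$. ∎

## 8. The second variation for an arbitrary contact form

Although some contact forms are never principal, all of them can be made stable to second order. For Sasakian structures, nonnegativity of the second variation after deformation is contained in [PS1].

**Proposition 5.** *Let $\alpha$ be any contact form, let $g$ be a compatible metric, and let $g_t$ be given by (1). For all sufficiently large $t$, every divergence-free field $v$, with flow $\varphi_s$, satisfies*
$$\frac{d^2}{ds^2}\Big|_{s=0}\|\varphi_s^*d\alpha\|_t^2\ \ge\ \|\mathcal L_vd\alpha\|_t^2 .$$

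*Proof.* The volume form of $g_t$ is a constant multiple of $\mu=\alpha\wedge d\alpha$. Let $R$ be the Reeb field, and put $\nu=\mathcal L_vd\alpha=i_{[v,R]}\mu$ and $w=\alpha(v)$. Since $\mathcal L_R\alpha=0$,
$$\alpha\wedge\nu=-(Rw)\,\mu=-dw\wedge d\alpha.$$
By (3), every $f\,d\alpha\in\mathcal F_\alpha$ satisfies $\langle f\,d\alpha,\nu\rangle_{g_t}=-\int dw\wedge f\,d\alpha=0$. Hence $\nu\in\mathcal N_\alpha$.

Put $\eta_s=\varphi_s^*d\alpha-d\alpha$. Conservation of helicity and the identity $K_{g_t}d\alpha=d\alpha$ give
$$\|\varphi_s^*d\alpha\|_t^2-\|d\alpha\|_t^2=\|\eta_s\|_t^2-H(\eta_s).$$
The second derivative at $s=0$ is $2(\|\nu\|_t^2-H(\nu))\ge2(1-\varepsilon(t))\|\nu\|_t^2$, with $\varepsilon(t)$ as in §3. Take $t$ so large that $\varepsilon(t)\le\frac12$. ∎

I do not know whether every Reeb field is a global minimizer on its diffeomorphism orbit for some metric. Theorem D shows that the first-eigenvalue criterion cannot prove this.
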